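\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}

\title{Why does a hyperplane contain at most $1/p$ of an $S_n$-orbit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v\in\RR^n$ have distinct coordinates with nonzero sum, and let $p$ be the largest prime not exceeding $n$. Huang, McKinnon, and Satriano proved that a hyperplane through the origin contains at most $n!/p$ of the rearrangements of $v$. We give a short, self-contained proof. For $n=p$, one nonzero term of a determinant splits the orbit into $(p-1)!$ sequences, each of which meets the hyperplane at most once.
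\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of an orbit of a finite linear group can lie on one hyperplane? Huang, McKinnon, and Satriano \cite{HMS} were led to this question by a problem in invariant theory, that of recognizing the representations of a Lie group which have smooth quotient. Their main case is the group $S_n$ permuting the coordinates of $\RR^n$. Write
\[
M(n)=\max_{v,H}|H\cap S_nv|,
\]
where $v\in\RR^n$ has distinct coordinates with nonzero sum and $H$ is a hyperplane containing the origin.

\begin{conjecture}[\cite{HMS}; now a theorem of Pawlowski \cite{Paw}]
\label{conj}
For $n\geq3$, the number $M(n)$ equals $(n-1)!$ if $n$ is odd and $n(n-2)!$ if $n$ is even.
\end{conjecture}

Both values are attained by $v=(1,2,\dots,n)$.

\begin{example}
\label{ex:odd}
The hyperplane $x_1=\frac{2}{n(n+1)}\sum_i x_i$ meets $S_nv$ in the points with $x_1=1$. Hence $M(n)\geq(n-1)!$.
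\end{example}

\begin{example}
\label{ex:even}
For even $n\geq4$, the hyperplane $x_1+x_2=\frac2n\sum_i x_i$ meets $S_nv$ in the points with $x_1+x_2=n+1$. As $n+1$ is odd, all $n$ values of $x_1$ occur. Hence $M(n)\geq n(n-2)!$.
\end{example}

These examples come from \cite{HMS}. The purpose of this note is to give a simple proof of the main theorem of that paper.

\begin{theorem}[\cite{HMS}]
\label{thm:main}
If $n\geq2$ and $p$ is the largest prime not exceeding $n$, then
\[
M(n)\leq\frac{n!}{p}.
\]
Consequently, Conjecture \ref{conj} holds for every $n\geq3$ with $n\in\{p,p+1\}$.
\end{theorem}

We deduce it from the following form of the prime case, which allows affine hyperplanes.

\begin{proposition}
\label{prop:prime}
Let $p$ be prime, let $c_1,\dots,c_p\in\RR$ be distinct, and let $a_1,\dots,a_p\in\RR$ be not all equal. Then the function
\[
f\colon S_p\to\RR,\qquad f(\sigma)=\sum_{i=1}^p a_ic_{\sigma(i)}
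\]
takes each value at most $(p-1)!$ times.
\end{proposition}

Here is the idea. Place $c_1<\dots<c_p$ around a circle. We construct a bijection $S_p\to S_p$ which always advances one of the largest coefficients $a_i$ by one place, exchanging it with a smaller coefficient. Such a step increases $f$ unless it wraps around from $c_p$ to $c_1$, and exactly $1/p$ of the steps wrap around. The bijection comes from a determinant, which is nonzero because no nonempty proper subset of the $p$-th roots of unity sums to zero. The only outside facts used are basic linear algebra and the irreducibility of $1+x+\dots+x^{p-1}$ over $\QQ$.

The proof in \cite{HMS} uses B\'ezout's theorem, Burnside's theorem on groups of prime degree, and a long analysis of the components of a curve. Kong and Zeng \cite{KZ} obtain the bound $(n-1)!$ under an additional algebraic condition on $v$. The closest earlier work is Pawlowski's proof of the whole conjecture \cite{Paw}. He shows that the permutations landing on $H$ form an antichain in a disjoint union of parabolic Bruhat orders, applies the Sperner property of these orders, and then bounds their rank sizes. Berger, Berkowitz, Devlin, and Vu \cite{BBDV} make a similar reduction to the poset of $k$-element subsets of a chain, by separating large coefficients from small ones. The Sperner property in question was proved by Stanley \cite{Sta} with the hard Lefschetz theorem; for $k$-element subsets, Proctor \cite{Pro} gave a proof by means of an $\mathfrak{sl}_2$-action.

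We use the same monotonicity of $f$ as \cite{Paw,BBDV}, in a style of argument that goes back to Erd\H{o}s \cite{Erd}, and we extract a matching from a determinant as in \cite{Sta,Pro}. The operator in Section \ref{sec:exterior} is also well known. Up to normalization, it is the quantum Pieri operator of a Grassmannian (see, e.g., \cite{GLT}), and operators of this kind were applied to subset sums by Dias da Silva and Hamidoune \cite{DH}. What appears to be new is to take the matching around a circle and count the steps that wrap around. This replaces both the Sperner theorem and the estimate of rank sizes. It gives all of Theorem \ref{thm:main}, but we do not reprove the further cases of Conjecture \ref{conj} settled in \cite{Paw}.

\section{Reduction of Theorem \ref{thm:main} to Proposition \ref{prop:prime}}
\label{sec:reduction}

We first pass from $n$ to $p$ by freezing $n-p$ coordinates.

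\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:prime}]
Let $v\in\RR^n$ have distinct coordinates with nonzero sum, and let $H=(a_1,\dots,a_n)^\perp$ be a hyperplane. If the $a_i$ are all equal, then $H$ misses $S_nv$. Otherwise, relabel the coordinates so that $a_1\neq a_2$. Divide the points $x\in S_nv$ into $n!/p!$ classes according to the value of $(x_{p+1},\dots,x_n)$. Within one class, $(x_1,\dots,x_p)$ runs through the orderings of $p$ distinct numbers, and $x\in H$ exactly when $\sum_{i\leq p}a_ix_i$ equals the constant $-\sum_{i>p}a_ix_i$. By Proposition \ref{prop:prime}, each class has at most $(p-1)!$ points on $H$. Therefore
\[
|H\cap S_nv|\leq\frac{n!}{p!}\,(p-1)!=\frac{n!}{p}.
\]
If $n\geq3$, then $p$ is odd, and this bound agrees with Example \ref{ex:odd} when $n=p$ and with Example \ref{ex:even} when $n=p+1$.
\end{proof}

\section{A matching via exterior algebra}
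\label{sec:exterior}

Fix a prime $p$ and let $[p]=\{1,\dots,p\}$. Put $j^+=j+1$ for $j<p$ and $p^+=1$, and let $\tau_j\in S_p$ be the transposition of $j$ and $j^+$. Think of a subset of $[p]$ as a configuration of tokens on a circle. The next lemma advances one token in each configuration to the next place, which must be vacant, so that different configurations remain different.

\begin{lemma}
\label{lem:matching}
Let $0<k<p$. For each $k$-element subset $A\subset[p]$, one can choose $j(A)\in A$ with $j(A)^+\notin A$ in such a way that $A\mapsto\tau_{j(A)}A$ is a permutation of the $k$-element subsets of $[p]$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_p$ be the standard basis of $\CC^p$ and let $P$ be the cyclic shift $Pe_j=e_{j^+}$. It induces a linear operator $D$ on $\bigwedge^k\CC^p$ by the Leibniz rule
\[
D(u_1\wedge\dots\wedge u_k)=\sum_{r=1}^k u_1\wedge\dots\wedge Pu_r\wedge\dots\wedge u_k.
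\]
The shift $P$ has an eigenbasis with eigenvalues $1,\zeta,\dots,\zeta^{p-1}$, where $\zeta$ is a primitive $p$-th root of unity. The $k$-fold wedge products of these eigenvectors form an eigenbasis for $D$. So every eigenvalue of $D$ has the form $g(\zeta)$, where $g(x)$ is a sum of $k$ distinct monomials among $1,x,\dots,x^{p-1}$. Since $0<k<p$, the polynomial $g$ is not a multiple of $1+x+\dots+x^{p-1}$, the minimal polynomial of $\zeta$ over $\QQ$. Thus $g(\zeta)\neq0$, and so $\det D\neq0$.

Now use the basis $e_A=e_{i_1}\wedge\dots\wedge e_{i_k}$, where $A=\{i_1<\dots<i_k\}$. A wedge product with a repeated factor is zero, so
\begin{equation}
\label{eq:D}
De_A=\sum_{j\in A,\ j^+\notin A}\pm\, e_{\tau_jA}.
\end{equation}
In the expansion of $\det D$ as a sum over permutations of this basis, some term is nonzero. That is, there is a permutation $\phi$ of the $k$-element subsets such that $e_{\phi(A)}$ occurs in $De_A$ for every $A$. By \eqref{eq:D}, $\phi$ has the required form.
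\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}
\label{sec:end}

It remains to lift the matching from subsets to permutations and to count the steps that wrap around.

\begin{proof}[Proof of Proposition \ref{prop:prime}]
We may assume $c_1<\dots<c_p$. Let $I$ be the set of indices $i$ for which $a_i$ is largest. Then $0<|I|<p$, so we can apply Lemma \ref{lem:matching} with $k=|I|$ and define
\[
T\colon S_p\to S_p,\qquad T\sigma=\tau_{j(\sigma I)}\circ\sigma.
\]
This map is a bijection. Indeed, $T\sigma$ determines the set $(T\sigma)I=\tau_{j(\sigma I)}(\sigma I)$, which by the lemma determines $\sigma I$, hence $\tau_{j(\sigma I)}$, and hence $\sigma$.

Call $\sigma$ \emph{terminal} if $j(\sigma I)=p$, and let $t$ be the number of terminal permutations. Consider the integer $s(\sigma)=\sum_{i\in I}\sigma(i)$. Passing from $\sigma$ to $T\sigma$ replaces the summand $j=j(\sigma I)$ by $j^+$. This changes $s$ by $1-p$ if $\sigma$ is terminal, and by $1$ otherwise. As $T$ is a bijection,
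\[
0=\sum_{\sigma\in S_p}\bigl(s(T\sigma)-s(\sigma)\bigr)=p!-pt,
\]
and so $t=(p-1)!$.

If $\sigma$ is not terminal, then $j=j(\sigma I)$ satisfies $j<p$, $\sigma^{-1}(j)\in I$, and $\sigma^{-1}(j+1)\notin I$. Hence
\[
f(T\sigma)-f(\sigma)=\bigl(a_{\sigma^{-1}(j)}-a_{\sigma^{-1}(j+1)}\bigr)(c_{j+1}-c_j)>0.
\]
In particular, every cycle of $T$ contains a terminal permutation. Cutting the cycles just after each terminal permutation therefore partitions $S_p$ into $(p-1)!$ sequences, along each of which $f$ is strictly increasing. A given value of $f$ occurs at most once in each sequence.
\end{proof}

\end{document}
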